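\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{standing}{Standing Assumption}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ocap}{cap}
\DeclareMathOperator{\Int}{Int}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Smoothing of solenoids]
{Smoothing of topologically defined\\ generalized solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every topologically defined $2$-solenoid is conjugate to an expanding attractor. In each dimension $n\ge3$ we construct one that is not even homeomorphic to an expanding attractor.
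\end{abstract}
\maketitle

\section{Introduction}

R.~F.~Williams \cite{W} described expanding attractors as generalized $n$-solenoids, that is, as inverse limits of expanding immersions of branched $n$-manifolds. The basic features of a connected expanding attractor can be stated without derivatives. It is locally the product of an $n$-disc and a Cantor set, the map expands the first factor and contracts the second, and the map is mixing. We call any system with these features a \emph{topological $n$-solenoid}.

Yi \cite{Y} built canonical symbolic dynamics for $1$-solenoids on the principle that Williams' theory is really a topological one. The principle is justified in \cite[Appendix B]{Y}, where topologically defined $1$-solenoids are shown to be smoothable. Yi also asked how far the symbolic construction extends to higher dimensions. We do not treat that question, but one that comes before it: in higher dimensions, do the topological and the differentiable theories describe the same systems?

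In this paper we determine the dimensions in which they do.
\begin{quote}\itshape
If $n\le 2$, every topological $n$-solenoid is conjugate to one of Williams' solenoids, and hence to an expanding attractor. For every $n\ge3$ there is a topological $n$-solenoid whose underlying space is not homeomorphic to any expanding attractor.
\end{quote}
These are Theorems \ref{A} and \ref{B}. The first characterizes the connected two-dimensional expanding attractors up to conjugacy, and it requires no passage to an iterate. In the second, all leaves are homeomorphic to $\R^n$, and the obstruction survives any change of the dynamics.

We know of no earlier result of either kind for $n\geq2$. Wieler \cite{Wi} presented all irreducible Smale spaces with totally disconnected stable sets as inverse limits, but of compact metric spaces with no smooth structure. For maps of closed manifolds there is no gap between the two theories in any dimension: positively expansive maps are conjugate to smooth expanding maps, by work of Shub, Gromov and Hiraide \cite{G,H}. The closest analogue of Theorem \ref{A} is the construction by Bartholdi and Dudko \cite{BD} of expanding length metrics for Thurston maps. We use the idea, familiar from \cite{BM}, of moving a graph into a fine skeleton.

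Theorem \ref{B} uses Bing's iterated doubles \cite{Bi} and the intersection count of Freedman and Skora \cite{FS}. Semmes \cite{S} used these to build metric $3$-spheres without quasisymmetric parametrizations, and Pankka and Vellis \cite{PV} did so in higher dimensions with the Bing--Blankinship doubles that we also use; see also \cite{FSt}. What we add is a solenoid containing these doubles at every place and scale, and a rigidity lemma showing that any two solenoid maps of this space measure scale in the same way.

The paper is organized as follows. Section 2 gives the axioms and reduces smoothing to finding a contracting diffeomorphism near the inverse of the solenoid map. In section 3 we find one for high iterates when $n=2$. In section 4 we pass from an iterate to the map itself. Section 5 constructs the examples, and section 6 proves that they are not expanding attractors.

\section{Topological solenoids}

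Let $f$ be a homeomorphism of a compact metric space $X$, and let $n\ge1$. A \textbf{box} is an open subset of $X$ identified with $D\times C$, where $D$ is an open $n$-disc and $C$ is compact and totally disconnected. The sets $D\times\{c\}$ are its \textbf{plaques} and the sets $\{y\}\times C$ its \textbf{verticals}. We call $(X,f)$ a \textbf{topological $n$-solenoid} if $X$ has a finite cover by boxes for which the following hold.
\begin{enumerate}
\item[Axiom 1.] (\emph{Product structure}) The coordinate changes and $f$ are locally of the form $(y,c)\mapsto(y'(y),c'(c))$.
\item[Axiom 2.] (\emph{Hyperbolicity}) The diameters of $f^m(\text{vertical})$ and $f^{-m}(\text{plaque})$ tend to $0$ uniformly as $m\to\infty$.
\item[Axiom 3.] (\emph{Mixing}) $f$ is topologically mixing.
\end{enumerate}

\begin{remarks}
(1) Axioms 1 and 2 make $f$ expansive with canonical coordinates. Hence $X$ is a Smale space for a suitable metric \cite{F,Re}, which we fix. The local stable sets $W^s_\delta(x)$ are pieces of verticals. Thus topological $n$-solenoids are exactly the mixing Smale spaces with totally disconnected local stable sets and $n$-manifolds as unstable sets.

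(2) The path components of $X$ are the unstable sets $W^u(x)$, and we call them \textbf{leaves}. They are dense, so $X$ is connected. We also admit as boxes the images of boxes under $f^j$, $j\geq0$, and their sub-boxes. Then every compact subset of a leaf lies in a plaque, so each leaf is homeomorphic to $\R^n$ \cite{Br}.

(3) An \textbf{expanding attractor} is a transitive hyperbolic attractor of a $C^1$ diffeomorphism whose topological dimension equals that of its unstable bundle. A connected one is a topological solenoid.
\end{remarks}

A function on $X$ is \textbf{transversally locally constant} (TLC) if, in boxes, it depends only on $y$ near each point. A continuous self-map is TLC if the $y$-coordinate of its value is. The term applies in the same way to subsets, triangulations, smooth structures and metrics on the leaves. Over a compact part of $D$, a TLC object takes finitely many forms, each on a clopen subset of $C$. So a compactly supported construction in a plaque can be made TLC, by making one choice for each form. We always do this.

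\begin{standing}
In the rest of this section the leaves carry a TLC smooth structure and a TLC Riemannian metric. A \emph{diffeomorphism} is a TLC homeomorphism that is a diffeomorphism on each leaf. Balls and $\dist$ refer to distance along leaves. We write $g\sim g'$ if $\sup_x\dist(gx,g'x)<\infty$.
\end{standing}

By Axiom 2, $f^{-m}$ shrinks balls of any fixed radius to points, uniformly. In particular some $f^{-j}$ satisfies $\dist(f^{-j}x,f^{-j}y)\le\frac12(\dist(x,y)+1)$. It follows that for each $r_0$ there is $r$ such that
\begin{equation}\label{shadow}
\dist(x_{s+1},f^{-1}x_s)\le r_0\ \text{ for all }s\geq 0
\ \Longrightarrow\ \dist(x_s,f^{-s}x_0)\le r\ \text{ for all }s\geq0 .
\end{equation}

A \textbf{Williams $n$-solenoid} is the shift on the inverse limit of a smooth immersion $G$ of a compact branched $n$-manifold, subject to three conditions: all points are nonwandering, each point has a neighborhood which some iterate maps into a smooth $n$-cell, and $G$ is expanding. It is conjugate to an expanding attractor \cite[Theorem B]{W}.

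\begin{proposition}\label{model}
Suppose that $H\sim f^{-1}$ is a diffeomorphism and that $\|DH^m\|\le C\theta^m$ for some $\theta<1$ and all $m\geq0$. Then $(X,f)$ is conjugate to a Williams $n$-solenoid.
\end{proposition}
\begin{proof}
Put $g=H^{-1}$.

\subsubsection*{Step 1} The maps $f$ and $g$ are conjugate.

The maps $H^mf^m$ converge uniformly to a map $\phi\sim\id$, since consecutive ones differ by $O(\theta^m)$. By \eqref{shadow}, the maps $f^{-m}g^m$ move points by at most a fixed $r$. So for $i\geq0$ the point $f^{-m-i}g^{m+i}x$ lies in the $f^{-m}$-image of the $r$-ball about $g^mx$, and these maps converge uniformly to a map $\psi\sim\id$. We have $\phi f=g\phi$ and $\psi g=f\psi$. A map $\sim\id$ that commutes with $f$ or with $g$ is the identity, because $f^{-m}$ and $g^{-m}$ shrink bounded distances to $0$. Thus $\psi=\phi^{-1}$.

\subsubsection*{Step 2} The iterates of $g$ shrink small verticals uniformly.

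A \emph{$\delta$-slide} is a continuous map $\xi$ from a connected open subset of a leaf to a leaf, with $\xi(y)\in W^s_\delta(y)$. The map $b=f^{-1}g$ is TLC and moves points by at most $r$. So for small $\delta$, every $\delta$-slide defined on the $(r+1)$-ball about $y$ satisfies $\xi(by)=b\xi(y)$. Choose $R$ so that, for all $x$ and $m\ge0$, the $f^m$-image of the $R$-ball about $x$ contains the $(r+1)$-ball about $g^mx$. If $x'$ is on a small enough vertical through $x$, there is a $\delta$-slide $\xi$ on this $R$-ball with $\xi(x)=x'$. Then $\xi_m=f^m\xi f^{-m}$ is a $\delta_m$-slide, with $\delta\geq\delta_m\to0$. Since $g=fb$, induction gives $\xi_m(g^mx)=g^mx'$.

\subsubsection*{Step 3} Construct the branched manifold.

Cover $X$ by finitely many boxes $B_i$ with smooth plaque coordinates $y_i$. Take them so small that Step 2 applies to their verticals, that $y_j$ is a smooth function of $y_i$ on $B_i\cap B_j$, and that $y_j\circ g$ is one on $B_i\cap g^{-1}B_j$. Let $\{\rho_i\}$ be a subordinate smooth TLC partition of unity, and put $\iota_0=(\rho_i,\rho_iy_i)_i$. Points with the same image under $\iota_0$ lie on a common vertical. By Step 2 there is $m\geq1$ such that $\iota_0g^l$ is constant on verticals for all $l\ge m$. Put
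\[
\iota=(\iota_0,\iota_0g,\dots,\iota_0g^{m-1}),\qquad K=\iota(X).
\]
Then $G\iota=\iota g$ defines a map $G\colon K\to K$.

Near a point where $\rho_i>0$, the set $K$ is a finite union of smooth graphs over a disc in $y_i$-space. The chart changes, and $G$ read in charts, are the same on all these sheets. So $K$ is a branched manifold and $G$ is an immersion. The map $G^m$ sends all the sheets onto one, and periodic points are dense by Step 1. The metric $\sum\rho_i|dy_i|^2$ descends to $K$ and is comparable to the given one, so $G$ is expanding. Finally, $x\mapsto(\iota g^{-l}x)_{l\ge0}$ maps $X$ onto the inverse limit, and it is injective by Step 2.
\end{proof}

\section{Smoothing an iterate}

In this section and the next, $(X,f)$ is a topological $2$-solenoid.

\begin{lemma}
The leaves have a TLC triangulation $\mathcal T$.
\end{lemma}
\begin{proof}
Choose finitely many boxes $D_i\times C_i$ and closed discs $E_i\subset D_i$ such that the sets $\Int E_i\times C_i$ cover $X$. Treating the boxes in turn, choose in each plaque a Jordan curve that surrounds $E_i$ and meets the earlier curves in finitely many points. This is possible because a locally finite graph in a surface is tame. The curves form a TLC graph, and each complementary region in a leaf lies inside one of them. Triangulate these regions, again box by box, and subdivide barycentrically twice.
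\end{proof}

Make every triangle equilateral with side $1$. The leaves become Riemann surfaces, with a flat metric $\rho_0$ having cone points of bounded angle. Fix a smooth conformal TLC metric $\rho$ that equals $\rho_0$ outside the $\frac1{10}$-neighborhoods of the vertices. From now on $\rho$ is the metric of the Standing Assumption.

Let $\mathcal T_k$ be obtained by dividing each triangle into $k^2$ equal ones. Let $\Gamma_k$ be its dual graph, which joins the centers of adjacent triangles by segments, and put $\Gamma=\Gamma_1$. The \emph{faces} of $\Gamma_k$ are closed discs, each centered at a vertex of $\mathcal T_k$.

\begin{lemma}\label{route}
Fix $k$. For all large $N$ there is a TLC embedding $j\colon\Gamma_k\to f^{-N}\Gamma$, taking edges to edge paths, which extends to a leaf-preserving homeomorphism $\sim\id$.
\end{lemma}
\begin{proof}
For a connected compact set $Y$ in a leaf, let $\widehat Y$ be the union of the boundaries of those faces of $f^{-N}\Gamma$ that meet $Y$. It is a connected graph, uniformly close to $Y$ when $N$ is large. For a vertex $a$ of $\Gamma_k$, let $Y_a$ be the union of the first thirds of the three edges at $a$. For an edge $e$, let $Y_e$ be its middle third. When $N$ is large, two of the graphs $\widehat Y_a$, $\widehat Y_e$ meet only if they belong to an edge and one of its endpoints, and then they do meet.

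For $e=[a,b]$, take a shortest path in $\widehat Y_e$ from $\widehat Y_a$ to $\widehat Y_b$. In each $\widehat Y_a$, join the ends of the three paths by a minimal tree. This tree and the three paths have exactly one branch point, which we call $j(a)$. We obtain an embedding $j$ for which $j(a)$ lies in the open triangle of $\mathcal T_k$ about $a$, and $j(e)$ lies in the interior of the union of the two triangles that $e$ meets.

Let $F$ be a face with center $v$. Then $j(\partial F)$ is a Jordan curve in the open star of $v$, homotopic to $\partial F$ there in the complement of $v$. So the disc $F'$ that it bounds contains $v$ and no other center. Orient the leaf, and add the winding numbers of all the curves $j(\partial F)$. The sum does not jump across $j(\Gamma_k)$, since each edge occurs twice with opposite directions. It equals $1$ at the centers, and each term is $0$ or $1$. Hence the discs $F'$ tile the leaf, and $j$ extends over each $F$.
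\end{proof}

\begin{proposition}\label{iterate}
For all large $N$ there is a diffeomorphism $u_N\sim f^{-N}$ with $\|Du_N\|\le\frac12$.
\end{proposition}
\begin{proof}
Let $R$ be the closed $\delta$-neighborhood of $\Gamma_k$ in the metric $k\rho_0$, where $\delta$ is a small absolute constant. Near $\Gamma_k$ with the metric $k\rho_0$, and near $\Gamma$ with the metric $\rho$, the leaves are locally isometric to the plane with one and the same hexagonal graph.

\subsubsection*{Step 1} Extend $f^Nj\colon\Gamma_k\to\Gamma$, after rounding corners, to a smooth embedding $w\colon R\to X$ whose inverse has derivative of norm at most $2$ from $\rho$ to $k\rho_0$.

Within $\frac1{10}$ of a vertex, let $w$ be the isometry that matches the three edge directions. For an edge $e$, round the interior corners of the path $f^Nj(e)$ in a fixed way. Let $\gamma$ be the resulting curve, parametrized by arclength, and let $\mathbf n$ be its unit normal. It is at least as long as $e$. On the strip along $e$ put
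\[
w(t,t')=\gamma(\alpha(t))+t'\,\mathbf n(\alpha(t)),
\]
where $\alpha'\ge1$, with equality near the ends. The normals match at both ends because $j$ extends to a homeomorphism. The curvature of $\gamma$ is bounded by an absolute constant, so $w$ is as required for small $\delta$.

\subsubsection*{Step 2} Extend $w$ over the faces.

The open star of a vertex of $\mathcal T_k$, with the metric $k\rho_0$, has a standard conformal coordinate $z$ in which the face $F$ is star-shaped about $0$. There are finitely many models, independent of $k$. In each, fix a positive function $\nu$, smooth off $0$ and homogeneous of degree one, and a number $\tau>0$, such that
\[
\{\nu\le1\}\subset\Int F,\qquad F\setminus\{\nu<1-\tau\}\subset\Int R .
\]
Keep $w$ outside the discs $\{\nu<1-\tau\}$, and extend it smoothly over these discs in any way. This is possible by the smooth Schoenflies theorem and the fact that diffeomorphisms of the circle extend over the disc. We get a diffeomorphism $w\sim f^N$ of $X$.

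\subsubsection*{Step 3} Squeeze the discs on which $w$ is not controlled.

Let $\chi$ be smooth and nondecreasing, equal to a constant $\eta>0$ on $[0,1-\tau]$ and to $1$ on $[1,\infty)$, with $\chi'\le2/\tau$. The formula $s(z)=\chi(\nu(z))z$ in each face defines a diffeomorphism $s\sim\id$. Put $u_N=sw^{-1}$.

Let $\epsilon_k$ be the largest $\rho$-length of $\partial/\partial z$ on any face of $\Gamma_k$. The stars have $\rho$-diameters tending to $0$, so $\epsilon_k\to0$ by Cauchy's estimate. On the $w$-image of the complement of the discs we have $\|Du_N\|\le C\epsilon_k$, with $C$ independent of $k$, $N$ and $\eta$. On the images of the discs, $\|Du_N\|\to0$ as $\eta\to0$. Now choose $k$ with $C\epsilon_k\le\frac12$, then any $N$ allowed by Lemma \ref{route}, and then $\eta$.
\end{proof}

\section{Removing the iterate}

Fix a large $N$ and put
\[
u=u_N,\qquad h=u_{N+1}u_N^{-1}\sim f^{-1},\qquad \Psi=uh^{-N}\sim\id .
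\]
We will construct a map that acts as $h$, followed by $\Psi$ once every $N$ steps. This cannot be done consistently on all of $X$, but we can make the exceptions rare along every orbit.

Call a diffeomorphism \textbf{elementary} if it is supported in a compact part of a box and preserves each plaque.

\begin{lemma}\label{frag}
Every diffeomorphism $\Psi\sim\id$ is a finite product of elementary ones.
\end{lemma}
\begin{proof}
A conjugate of an elementary diffeomorphism is a finite product of elementary ones, as we see by partitioning $C$. So we may replace $\Psi$ by $u^l\Psi u^{-l}$, and assume that it is as close to the identity as we wish.

We use the following local fact. Let $E$ and $A$ be compact subsets of an open $2$-disc. Consider a smooth embedding of a given neighborhood of $E\cup A$ that is the identity on a given neighborhood of $A$. If it is $C^0$-close enough to the inclusion, then it agrees on $E$ with a diffeomorphism of the disc that has compact support, is $C^0$-close to the identity, and fixes $A$ pointwise. For homeomorphisms this is \cite[Theorem 5.1]{EK}. Homeomorphisms of surfaces can be approximated by diffeomorphisms, relative to a closed set near which they are already smooth \cite{M}.

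Choose compact sets $K_i^l=E_i^l\times C_i$ in finitely many boxes, for $1\le i\le p$ and $0\le l\le p$. Choose them so that $K_i^{l}\subset\Int K_i^{l-1}$ and the $K_i^p$ cover $X$. Suppose that $\Psi$ is the identity on $\bigcup_{i<l}K_i^{l-1}$. Apply the local fact in the plaques of the $l$th box; only finitely many configurations occur, and they do not depend on $\Psi$. After composition with an elementary diffeomorphism close to the identity, $\Psi$ is the identity on $\bigcup_{i\le l}K_i^{l}$. After $p$ steps it is the identity.
\end{proof}

\begin{lemma}\label{cut}
Let $\Psi$ be a finite product of elementary diffeomorphisms. There are constants $r_0$ and $L_0$ with the following property. If $A_0,A_1$ are compact and $\dist(A_0,A_1)>3r_0$, there is a diffeomorphism $\Psi'$ that equals $\Psi$ near $A_0$ and $\id$ near $A_1$ in the leaves, moves points by at most $r_0$, and has $\|D\Psi'\|\le L_0$.
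\end{lemma}
\begin{proof}
Let the factors be supported in $E_i\times C_i$. Let $r_0$ exceed the sum over $i$ of the largest diameter of a set $E_i\times\{c\}$. The $c\in C_i$ for which $E_i\times\{c\}$ comes within $r_0$ of $A_0$, and those for which it comes within $r_0$ of $A_1$, form disjoint closed sets. Choose a clopen set containing the first and missing the second, and replace the $i$th factor by the identity on the other plaques.
\end{proof}

For a closed set $E\subset X$, let $\ocap E$ be the maximum of $\mu(E)$ over invariant probability measures $\mu$. It bounds the frequency of visits to $E$, asymptotically and uniformly over all orbits. It is continuous under decreasing intersections.

\begin{lemma}\label{marker}
For each $\eta>0$ there is an open set $S$ such that
\begin{enumerate}
\item $\ocap\overline S<\eta$ and $\ocap\partial S=0$,
\item the set $P$ of points whose orbits miss $S$ is finite and disjoint from $\overline S$, and
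\item for each $x\in\partial S$ there is $i\ge1$ with $f^ix\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $X$ is finite-dimensional and has countably many periodic points. By \cite{K}, every compact set therefore has arbitrarily small open neighborhoods whose boundaries have capacity $0$.

Take a cover of $X$ by a shift of finite type that is at most $b$-to-one \cite{Bo,Ru}. By Krieger's marker lemma \cite[\S10.1]{LM}, for any $M$ the shift has a clopen set with $M$ disjoint iterates that meets all orbits except the periodic ones of period less than $M$. Its image in $X$ has capacity at most $b/M$. For large $M$, a suitable neighborhood $S_1$ of this image satisfies (1) and (2). Here $P\cap\partial S_1=\emptyset$ because periodic orbits carry invariant measures.

Choose a compact open neighborhood $E$ of $P$ in its local stable set, with $fE\subset E$ and $E\cap\overline S_1=\emptyset$. The set $E'=E\setminus fE$ is compact, and each orbit meets it at most once. Add to $S_1$ a small neighborhood of $E'$ whose boundary has capacity $0$ and whose closure misses $fE$. The resulting set $S$ satisfies (1) and (2), with the same $P$, and $\partial S$ misses $E$. If $x\in\partial S$ and the forward orbit of $x$ misses $S_1$, then this orbit converges to $P$. So it enters $E$, and it does so through $E'\subset S$.
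\end{proof}

\begin{lemma}\label{periodic}
Let $P$ be a finite invariant set, and let $W$ be the union of its leaves. There is a compactly supported, leaf-preserving diffeomorphism $\Theta$ of $W$ such that $2^m\|D(\Theta h)^m\|$ is bounded on each compact subset of $W$, uniformly in $m$.
\end{lemma}
\begin{proof}
Take one point $p$, of period $q$, from each orbit in $P$. By \eqref{shadow}, the diffeomorphism $h^q$ of the plane $W^u(p)$ eventually takes every compact set into a fixed ball and keeps it there. So there is a compact connected smooth subsurface containing this ball that $h^q$ maps into its own interior. Filling in its holes gives a disc $\Delta$ with the same property. Identify $\Delta$ with the unit disc. By the disc theorem there is $\Theta$, supported in $\Int\Delta$, such that $\Theta h^q$ is $z\mapsto2^{-q}z$ or $z\mapsto2^{-q}\bar z$ on $\Delta$. Every compact set enters $\Delta$ in bounded time.
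\end{proof}

\begin{theorem}\label{A}
If $n\le2$, every topological $n$-solenoid is conjugate to a Williams $n$-solenoid, and hence to an expanding attractor.
\end{theorem}
\begin{proof}
If $n=1$, use as arclength the unstable measure of maximal entropy \cite{RS}, as in \cite[Appendix B]{Y}. It is TLC and is multiplied by a constant under $f$, so Proposition \ref{model} applies to $H=f^{-1}$. Now let $n=2$ and put $T=f^{-1}$.

\subsubsection*{Step 1} Choose the constants.

Put $\kappa=(\log2)/N$, and let $L\geq1$ bound $\|Dh\|$ and $\|D(\Psi h)\|$. Choose $\eta$ with $2N\eta(\kappa+\log L)<\kappa/4$. Take $S$ and $P$ from Lemma \ref{marker}, and $\Theta$ from Lemma \ref{periodic}. Extend $\Theta$ over thin boxes, so that it becomes a product of elementary diffeomorphisms of $X$.

Our map will be $H=\Theta'\Psi'h$, where $\Theta'$ and $\Psi'$ come from Lemma \ref{cut}. Whatever the cutoffs are, and however thin the boxes, we have a bound $\|DH\|\le L'$ with $L'\geq1$. By \eqref{shadow} we also have a constant $r$ such that, if $x_s=H^sx_0$ and $y_s=T^sx_0$, then $hx_{s-1}$, $\Psi'hx_{s-1}$ and $x_s$ are within $r$ of $y_s$. Take the boxes so thin that the extension agrees with the original $\Theta$ on the $(r+2)$-neighborhood of $P$ in $W$.

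Let $O$ be a small compact neighborhood of $P$ disjoint from $\overline S$. By compactness there is $c$ such that $y\in O$ whenever $T^iy\notin S$ for all $|i|\le c$. By Lemma \ref{marker}(3) there is $\ell_0$ such that every $x$ near $\partial S$ has $f^ix\in S$ for some $1\le i\le\ell_0$. Let $V$ be an open neighborhood of $\partial S$ on which this holds, with $V\cap O=\emptyset$. Put $S^-=S\setminus V$ and $S^+=S\cup V$. We take $V$ so small that
\[
\ocap\overline{S^+}<\eta,\qquad \ell_0(\kappa+\log L')\ocap\overline V<\kappa/4 .
\]

\subsubsection*{Step 2} Define $H$.

For integers $k<\ell$ define compact sets
\begin{align*}
Z_t&=\{y\mid T^iy\notin S^+\text{ for }k\le i<t,\ T^ty\in S^-\}\qquad(k\le t\le\ell),\\
Z_\infty&=\{y\mid T^iy\in O\text{ for }0\le i\le\ell\}.
\end{align*}
The compact sets $S^-$ and $X\setminus S^+$ are disjoint. Given points in two different $Z$'s, some $T^t$ with $t\ge k$ takes one into each of these sets. Hence the distances between the $Z$'s along leaves tend to infinity with $k$, uniformly in $\ell$. Fix $k$ so large that Lemma \ref{cut} applies to their closed $r$-neighborhoods. Choose $\Psi'$ and $\Theta'$ so that, near these neighborhoods,
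\[
\Theta'\Psi'=
\begin{cases}
\Psi&\text{for $Z_t$ with $t$ finite and divisible by $N$,}\\
\id&\text{for the other $Z_t$ with $t$ finite,}\\
\Theta&\text{for }Z_\infty .
\end{cases}
\]

\subsubsection*{Step 3} Show that $H$ contracts when $\ell$ is large.

Consider the steps $x_{s-1}\mapsto x_s$ for $1\le s\le m$. We define $y_s=T^sx_0$ for all $s\in\Z$. Given $s$, let $v$ be the first time $\ge s+k$ with $y_v\in S^+$, and let $v'$ be the last such time before $s+k$; these may be infinite. There are three cases.

(a) Suppose that $v-s\le\ell$ and $y_v\in S^-$. Then $y_s\in Z_{v-s}$. For a given $v$, all but at most $2N$ of these steps fall into blocks of $N$ consecutive steps on which $H^N=\Psi h^N=u$. Each block contracts by $\frac12$. The other steps number at most $2N\eta m+O(1)$ in all, and each has derivative of norm at most $L$.

(b) Suppose that $v-s\le\ell$ and $y_v\in V$. Then $v-v'\le\ell_0$. So there are at most $\ell_0(\ocap\overline V+o(1))m$ such steps.

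(c) Suppose that $v-s>\ell$. Then $v-v'>\ell-k$, and $y_s\in Z_\infty$ if $v'+c<s<v-c-\ell$. So at most $(k+2c)m/(\ell-k)+O(1)$ of these steps have $y_s\notin Z_\infty$.

When $\ell$ is large, each point of $Z_\infty$ lies on a very small vertical through a point of $W$ near $P$. Since $\Theta h$ and the metric are TLC, a run of $l$ consecutive steps with $y_s\in Z_\infty$ copies, apart from its first step, an orbit segment of $\Theta h$ in $W$ within $r+1$ of $P$. By Lemma \ref{periodic} its derivative has norm at most $C_12^{-l}$, with $C_1\ge1$ independent of $\ell$. Distinct maximal runs are more than $\ell$ steps apart.

Adding these estimates, we get, uniformly in $x_0$,
\[
\frac1m\log\|DH^m(x_0)\|\le-\kappa+\frac\kappa4+\frac\kappa4
+\frac{k+2c}{\ell-k}(\kappa+\log L')+\frac{\log C_1}{\ell}+o(1).
\]
For large $\ell$ the right side is at most $-\kappa/4+o(1)$. Proposition \ref{model} completes the proof.
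\end{proof}

\section{A solenoid of Bing doubles}

From now on $n\ge3$ and $d=n-2$. We construct a subdivision rule, and then form its tiling space in the manner of \cite{AP}.

\subsection*{Tiles}
The first model tile is the simplex $\Delta=\{1\ge x_1\ge\dots\ge x_n\ge0\}$. The hyperplanes $x_i\in\Z$ and $x_i\pm x_j\in2\Z$ cut $\R^n$ into reflected copies of $\Delta$. We \emph{color} each vertex by its number of odd coordinates. For an integer $m$, the simplex $m\Delta$ is a union of these copies. This defines the \emph{standard subdivision} of any simplex whose vertices are colored $0,\dots,n$, and it is compatible with color-preserving gluings. Its $k$th iterate is the standard subdivision with $m^k$ in place of $m$. Fix an even $m$ so large that
\begin{itemize}
\item in any affine simplex, the small simplices have at most half its diameter,
\item no small simplex meets two disjoint faces of $\Delta$, and
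\item some small simplex $\Delta'$ lies in $\Int\Delta$.
\end{itemize}

The other model tiles are copies $Q_i$, $i\in\Z/d$, of $Q=B^2\times\T^d$. We call them \emph{tubes}. Fix a triangulation of $\partial Q$ properly colored by $1,\dots,n$, for instance a barycentric subdivision. The \emph{faces} of a tile are the simplices in its boundary, and its \emph{facets} are the faces of dimension $n-1$. A facet is \textbf{marked} if it has no vertex of color $0$. Thus all facets of tubes are marked.

A \textbf{complex} is an $n$-manifold written as a locally finite union of copies of the model tiles, any two of which meet in a union of faces identified by color-preserving affine maps. The \emph{distance} between two tiles is the least number of steps from one to the other through tiles that meet.

We use the following extension fact. A properly colored triangulation of the boundary of a compact PL $n$-manifold, with colors in $\{0,\dots,n\}$, extends to one of the whole manifold. Indeed, extend the triangulation first, and then apply \cite[Theorem 3.1]{IKN}, which extends the coloring after stellar subdivisions away from the boundary.

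\subsection*{The subdivision rule}
To subdivide $\Delta$, first take the standard subdivision. Let $v_0,\dots,v_n$ be the vertices of $\Delta'$, with the barycenter as origin. For $0<t<1/n$, let $\Delta''$ be the simplex with vertices $-tv_i$, and give $-tv_i$ the color of $v_i$. Triangulate $\Delta'\setminus\Int\Delta''$ by the simplices that use one of $v_i,-tv_i$ for each $i$, and use both kinds of vertices. Finally, place a tube of type $1$ in $\Int\Delta''$, and fill the rest of $\Delta''$ by the extension fact.

To subdivide $Q_i$, let $e_+,e_-$ be the embeddings of the two solid tori of the Bing double in $B^2\times S^1$. Apply them to $B^2$ and the $i$th circle, keeping the other coordinates. The two images are tubes of type $i+1$. Give a thin collar of $\partial Q$ a colored triangulation extending that of $\partial Q$, and take its standard subdivision. Fill the rest by the extension fact.

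These rules define a subdivision $\sigma M$ of any complex $M$. We speak of \emph{parents} and \emph{children}. The \emph{position} of a child records the type of its parent and which child it is.

\begin{lemma}\label{basic}
\begin{enumerate}
\item Tiles of $\sigma M$ at distance at most $2$ have parents at distance at most $1$.
\item A marked facet of a child is never contained in the boundary of its parent.
\item If $M$ is finite, the number of tiles of $\sigma^kM$ containing a point is bounded independently of $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
No child meets two disjoint faces of its parent, and this gives (1). Marked facets of the standard subdivision lie in hyperplanes $x_i=\text{odd}$, and these contain no facet of $m\Delta$ because $m$ is even. This gives (2). For (3), once a point is interior to a tile, it lies in boundedly many tiles at the next stage. As long as it then stays on the boundaries of tiles, all subdivisions near it after at most one more stage are standard.
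\end{proof}

We may change the subdivision of a tile by any homeomorphism of the tile that fixes its boundary. Doing so at each stage gives a \emph{realization} of the successive subdivisions.

\begin{lemma}\label{shrink}
Each model tile has a realization in which the diameters of the tiles tend to $0$.
\end{lemma}
\begin{proof}
It suffices to show that each model tile can be cut into pieces smaller than a given $\epsilon$ by finitely many realized subdivisions of individual tiles. We can then repeat this inside the pieces, using uniform continuity.

For $\Delta$, use affine simplices, and always take $t$ so small that $\Delta''$ is smaller than $\epsilon$. Do not subdivide any further inside the simplices $\Delta''$. The diameters of the other tiles are halved at each stage.

For a tube it is enough to make the descendant tubes of some generation small, because the remaining pieces are simplices. We follow Bing \cite{Bi}, using the interlacing count of \cite{AS}. The angular coordinate along the core of $e_\pm$ is a map $p_\pm\colon S^1\to S^1$ that runs once forth and once back along an arc. These two arcs cover $S^1$ and overlap in two small arcs. Let $a$ be any orientation-preserving homeomorphism of $S^1$. By changing the realization we can make $e_\pm$ as close as we like to $(z,\theta)\mapsto(0,ap_\pm(\theta))$. Composition is continuous for uniform convergence, and the $d$ circles are treated independently. So it suffices to choose the maps $a$ along a finite binary tree so that all the compositions $a_1p_\pm a_2p_\pm\cdots a_lp_\pm$ have small images.

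Let $\phi$ be a composition already chosen, and let $A,B\subset S^1$ be disjoint closed sets that both meet its image. Cover $\phi^{-1}A$ and $\phi^{-1}B$ by $2l$ disjoint closed arcs, which alternate around the circle between the two sets. Choose $a$ so that the two overlaps go into gaps between these arcs, with $l$ arcs on each side. For $\phi ap_\pm$ we obtain $2l$ arcs again, but the two next to each turning point belong to the same set and can be merged. So $l$ drops by one. After $l$ steps every composition misses $A$ or $B$, and this persists under further composition. Apply this in turn to finitely many pairs $(A,B)$, chosen so that a connected set missing one member of each pair is small.
\end{proof}

Fix such realizations. A point is then described by a nested sequence of tiles, and two sequences describe the same point exactly when their terms meet at every stage. So each descendant is canonically homeomorphic to its model, compatibly with faces and with subdivision. We use these homeomorphisms from now on.

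\subsection*{Labels}
Let $b$ be the bound in Lemma \ref{basic}(3) for the double of $\Delta$. We consider only complexes which, with all their subdivisions, have at most $b$ tiles at each point. We add two kinds of labels, each from a finite set.

Each tile has a \textbf{tag}, and distinct tiles at distance at most $3$ have different tags. To tag $\sigma M$, order its tiles by the pair (tag of parent, position). Give each tile the least tag not used by an earlier tile within distance $3$. Tiles within distance $3$ have different pairs, by Lemma \ref{basic}(1), so this is well defined. Since the number of pairs is finite, the tag of a child depends only on the tiles within a fixed distance $R_0$ of its parent.

Each \emph{side}, meaning a tile together with one of its facets, has a \textbf{record}. If the facet lies in a facet of the parent, the side inherits the record of that side of the parent. Otherwise its record is the position of the tile, together with the corresponding facet of the model.

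A \textbf{gallery} is a finite sequence of tiles in which consecutive tiles share a specified facet. Its \textbf{word} lists, for both sides of each crossing, the type of the tile, the facet of the model and the record.

\begin{lemma}\label{read}
Consider a gallery in $\sigma^kM$, where $M$ is itself a labelled subdivision of some complex. Suppose that the ancestors in $M$ of its two end tiles are disjoint. Then its word determines the positions of the first tile and of its first $k-1$ ancestors. More precisely, these positions are the same for every gallery with that word in any such complex.
\end{lemma}
\begin{proof}
Replace each tile by its parent and delete the crossings interior to parents. This gives the \emph{parent gallery}. By induction it is enough to prove the following: if the end tiles are disjoint, the word determines the positions of all the tiles and the word of the parent gallery.

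A gallery that crosses no marked facet is a single tile, or consists of simplices with a common vertex of color $0$. So our gallery crosses a marked facet, and this is visible in its word. By Lemma \ref{basic}(2), the record there gives the position of a tile.

We propagate this information in both directions. If the position of a tile is known, we know whether the next facet crossed is interior to its parent. If it is, we know the position of the next tile. If it is not, we know the facet $F$ of the parent that contains it. If $F$ is unmarked, the next parent is a simplex, attached according to colors. If $F$ is marked, its records were newly written when $F$ was created, by Lemma \ref{basic}(2). The small facet has inherited them, and they give the type of the next parent and the facet by which it is attached. In both cases the next position is determined. The records of the parent gallery are the inherited ones.
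\end{proof}

\subsection*{The solenoid}
A \textbf{hierarchy} is a sequence $(M_k)_{k\in\Z}$ of labelled complexes on one connected manifold without boundary, with $M_{k+1}=\sigma M_k$. Tiles of $M_k$ have \emph{level} $k$. Let $\Omega$ be the set of isomorphism classes of hierarchies with a base point. A sequence converges in $\Omega$ if, at each level and for each radius, the labelled patches about the base points are eventually isomorphic, with base points converging. Let $f$ renumber the levels, so that $M_{k+1}$ becomes $M_k$.

\begin{proposition}\label{example}
There are $q\ge1$ and a union $X\subset\Omega$ of leaves such that $(X,f^q)$ is a topological $n$-solenoid.
\end{proposition}
\begin{proof}
A diagonal argument shows that $\Omega$ is compact. Applied to the subdivisions of the double of $\Delta$, it also shows that $\Omega$ is nonempty. Because of the tags, two isomorphisms from the patch about a tile $\tau$ into a complex agree if the two images of $\tau$ are within distance $3$. Hence limits are unique, and $\Omega$ is metrizable.

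Fix $R>2R_0+2$. Take a labelled patch of radius $R$ about a tile $\tau$, and an open disc $D$ in the union of the tiles meeting $\tau$. Let $C$ be the space of hierarchies with a specified occurrence of this patch at level $0$. It is an inverse limit of finite sets. Choosing the base point in $D$ maps $D\times C$ onto an open subset of $\Omega$, injectively by the preceding remark. Finitely many of these boxes cover $\Omega$, and they satisfy Axiom 1.

By Lemma \ref{shrink}, $f^{-m}$ shrinks plaques. By Lemma \ref{basic}(1), hierarchies that agree to radius $R'\geq R$ at one level agree to radius $2(R'-R_0-1)>R'$ at the next. So $f^m$ shrinks verticals, and Axiom 2 holds.

Let $Y$ be minimal among the nonempty closed invariant unions of leaves. It again satisfies Axioms 1 and 2. For nonempty open $U\subset Y$, the closure of $\bigcup_{m>0}f^mU$ contains the leaves of all $\omega$-limit points of a point of $U$, so it is $Y$. Hence $Y$ is an irreducible Smale space. By the spectral decomposition \cite{Ru}, it has a clopen subset $X$ on which some $f^q$ is mixing.
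\end{proof}

The following count is a form of the lemma of Freedman and Skora \cite{FS}.

\begin{lemma}\label{wrap}
Let $Q$ be a tube. In the interior of each of its $2^k$ tubes of generation $k$, obtained by repeated doubling, take a map from $\T^d$ that represents a generator of the $d$th homology of that tube. Let $Z$ be the union of the images. If $u\colon(B^2,\partial B^2)\to(Q,\partial Q)$ is continuous and $u|_{\partial B^2}$ is essential in $\partial Q$, then $u^{-1}Z$ has at least $2^k$ points.
\end{lemma}
\begin{proof}
The loop $u|_{\partial B^2}$ is a nonzero power of the meridian. So $u$ has nonzero intersection number with a generator of $H_d(Q)$, which proves the case $k=0$.

Let $k>0$. Let $Q_\pm$ be the two child tubes, and put $W=Q\setminus\Int(Q_+\cup Q_-)$. Then $W$ is the product of $\T^{d-1}$ and the exterior of the Borromean rings, and the latter is hyperbolic \cite{T}. Therefore each component of $\partial W$ is $\pi_1$-injective, and no nonzero power of the meridian of $Q$ is homotopic in $W$ into $\partial Q_\pm$.

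Perturb $u$ near $\partial Q_\pm$ so that their preimage consists of finitely many disjoint circles, across which $u$ is transverse. If one of these is inessential in $\partial Q_\pm$, map the disc that it bounds into $\partial Q_\pm$ and push it off. This removes a circle and adds no point to $u^{-1}Z$. So we may assume that all the circles are essential.

The region next to $\partial B^2$ maps into $W$, so it is neither a disc nor an annulus. Hence there are at least two outermost circles, and so at least two innermost ones. By $\pi_1$-injectivity, the discs they bound map into $Q_+$ or $Q_-$. Apply the inductive hypothesis to both.
\end{proof}

\section{Nonsmoothability}

Let $X$ be as in Proposition \ref{example}, and put $F=f^q$.

\begin{standing}
For a contradiction, we suppose that $X$ is identified by a homeomorphism with an expanding attractor of a diffeomorphism $g$. No relation between $g$ and $F$ is assumed.
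\end{standing}

Since $X$ is connected, $g$ is mixing. The leaves are the path components of $X$, so they are the unstable manifolds of $g$. We now let $\dist$ be their Riemannian distance. By compactness, tiles of level $0$ have bounded diameter, $F^{\pm1}$ preserve uniform boundedness, and $F^{-m}$ shrinks balls of fixed radius uniformly. The letter $C$ denotes various constants.

Let $\log\alpha$ and $\log\beta$ be the entropies of $F$ and $g$. Their measures of maximal entropy split into measures $\nu_F,\nu_g$ on leaves and holonomy-invariant measures on transversals \cite{RS,Ru}. The map $F$ multiplies $\nu_F$ by $\alpha$ and its transverse measure by $\alpha^{-1}$, and similarly for $g$ and $\beta$. The $\nu_F$- and $\nu_g$-measures of balls of a fixed radius are bounded above and below. The unstable lamination of a mixing basic set has only one invariant transverse measure up to scale \cite{BoM}. So we may use one transverse measure $\mu$ for both maps.

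For $x,y$ in one leaf, let $a(x,y)$ be the least $k\ge0$ such that $\dist(F^{-i}x,F^{-i}y)\le1$ for all $i\ge k$. Define $b(x,y)$ in the same way using $g$.

\begin{lemma}[Rigidity of scale]\label{scale}
The function $a\log\alpha-b\log\beta$ is bounded.
\end{lemma}
\begin{proof}
Fix an interior point in each model tile. The corresponding points of the level $0$ tiles form a compact transversal $\Xi\subset X$, which we identify with the set of these tiles. In the same way $F^k\Xi$ is the set of tiles of level $-qk$.

\subsubsection*{Step 1} Show that $\alpha^a\le C\beta^b$.

Let $j=b(x,y)$. Join $g^{-j}x$ to $g^{-j}y$ by a path of length at most $1$, and let $\gamma$ be its image under $g^j$. Choose a gallery of level $0$ tiles, all meeting $\gamma$, from a tile containing $x$ to a tile containing $y$. Let $\Xi'\subset\Xi$ be the set of tiles at which a gallery with the same word begins.

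Slide the short path along the local stable sets of $g$, over a transversal of small fixed size. This transversal has measure at least $1/C$. The $g^j$-images of the resulting paths stay uniformly close to $\gamma$. So each passes through the same labelled patches as $\gamma$, and carries a copy of the gallery. Their initial points form a small transversal of measure at least $\beta^{-j}/C$. Thus $\mu(\Xi')\ge\beta^{-j}/C$.

If the ancestors at level $-qk$ of the end tiles meet, then $a(x,y)\le k+C$. So either $a(x,y)$ is bounded, or they are disjoint for some $k\ge a(x,y)-C$. In the latter case Lemma \ref{read} shows that all tiles of $\Xi'$ occupy the same place in their ancestors at level $-qk$. Passing to these ancestors is therefore an injective holonomy map from $\Xi'$ into $F^k\Xi$. Hence $\mu(\Xi')\le\alpha^{-k}\mu(\Xi)$, and the two estimates give the claim.

\subsubsection*{Step 2} Show that $\beta^b\le C\alpha^a$.

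Let $k=a(x,y)$, and choose $j$ with $\beta^j\le\alpha^k<\beta^{j+1}$. Let $K$ be the $F^k$-image of a path of length at most $1$ from $F^{-k}x$ to $F^{-k}y$. If the connected set $g^{-j}K$ has diameter $D$, it contains the centers of at least $D/3$ disjoint unit balls. Their $g^j$-images each have $\nu_g$-measure at least $\beta^j/C$. By Step 1, these images all lie in the $F^k$-image $U$ of a ball of bounded radius about $F^{-k}x$.

The $\nu_g$-measure of a set is at most $C$ times the $\nu_F$-measure of its $1$-neighborhood, as a covering by unit balls shows. So $\nu_g(U)\le C\alpha^k$. Therefore $D$ is bounded, and $b(x,y)\le j+C$.
\end{proof}

\begin{theorem}\label{B}
For every $n\ge3$ there is a topological $n$-solenoid whose underlying space is not homeomorphic to any expanding attractor.
\end{theorem}
\begin{proof}
We derive a contradiction from the Standing Assumption. Fix a tube $Q$ of level $0$ in a leaf of $X$. Let $Q'$ be the union of its two child tubes, and let $Q^+$ be $Q$ with an exterior collar. Put
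\[
\Phi_k=g^{-j(k)}F^k,\qquad j(k)=\lfloor k\log\alpha/\log\beta\rfloor+j_0 .
\]
By Lemma \ref{scale}, we can fix $j_0$ so that $\Phi_k(Q^+)$ has small diameter for all $k$. It then lies well inside a chart of a local unstable manifold, uniformly bi-Lipschitz to a ball in $\R^n$. We work in these charts.

\subsubsection*{Step 1} For each $\epsilon>0$ there is $\delta>0$ such that, for all large $k$ and all $x,y$ in the leaf of $Q$,
\begin{align}
\dist(x,y)<\delta&\ \Longrightarrow\ \dist(\Phi_kx,\Phi_ky)<\epsilon,\label{one}\\
\dist(\Phi_kx,\Phi_ky)<\delta&\ \Longrightarrow\ \dist(x,y)<\epsilon.\label{two}
\end{align}

Given $i$, if $x$ and $y$ are close enough and $k\geq i$, then $a(F^kx,F^ky)\le k-i$. By Lemma \ref{scale},
\[
b(F^kx,F^ky)\le j(k)-i\log\alpha/\log\beta+C .
\]
So $\Phi_kx$ and $\Phi_ky$ are images, under a high power of $g^{-1}$, of points at distance at most $1$. This gives \eqref{one}. Exchanging the roles of $F$ and $g$ gives \eqref{two}.

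\subsubsection*{Step 2} Find short cycles.

The tubes of level $0$ form a compact family, and compact pieces of unstable manifolds vary continuously in the $C^1$ topology. So each of these tubes contains in its interior a Lipschitz map from $\T^d$ that generates its $d$th homology, with a uniform Lipschitz constant. The tube $F^kQ$ contains $2^{qk}$ tubes of level $0$ obtained by repeated doubling. Applying $g^{-j(k)}$ to their cycles gives maps
\[
z_1,\dots,z_{2^{qk}}\colon\T^d\to\Phi_k(Q')
\]
with Lipschitz constants at most $C\lambda^{j(k)}$. Here $\lambda<1$ is the contraction rate of $g^{-1}$ on leaves.

\subsubsection*{Step 3} Find a family of discs of bounded geometry.

By \eqref{two} there is $\delta>0$, independent of large $k$, such that the $\delta$-neighborhood of $\Phi_k(Q)$ lies in $\Phi_k(Q^+)$, and that of $\Phi_k(\partial Q)$ misses $\Phi_k(Q')$. Let $u\colon B^2\to Q$ be a meridian disc. By \eqref{one}, we can interpolate $\Phi_ku$ affinely on a fixed fine triangulation and obtain a map $u_k$ within $\delta/2$ of it. The Lipschitz constants of the $u_k$ are bounded.

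Let $v\in\R^n$ with $|v|<\delta/2$. Attach to $u_k+v$ the straight-line homotopy from its boundary to that of $\Phi_ku$. This annulus misses $\Phi_k(Q')$. Apply $\Phi_k^{-1}$, and retract $Q^+$ onto $Q$ along the collar. The result is a singular disc in $Q$ bounded by a meridian. By Lemma \ref{wrap}, there are at least $2^{qk}$ triples $(i,p,\theta)$ with $u_k(p)+v=z_i(\theta)$.

\subsubsection*{Step 4} Compare volumes.

Apply the area formula to the Lipschitz maps $(p,\theta)\mapsto z_i(\theta)-u_k(p)$ from $B^2\times\T^d$ to $\R^n$. Their Jacobians are at most $C\lambda^{dj(k)}$. Summing over $i$ and using Step 3, we obtain
\[
2^{qk}\operatorname{vol}\{|v|<\delta/2\}\le2^{qk}\,C\lambda^{dj(k)} .
\]
This is false for large $k$, because $j(k)\to\infty$.
\end{proof}

\end{document}
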